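\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{defi}{Definition}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{frontmatter}

\title{Meromorphically integrable diagonal Euler equations on $\so(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagonal quadratic Hamiltonians on $\so(N)$ whose Euler equations are meromorphically integrable. On $\so(4)$, for all complex values of the parameters, a fourth integral exists only in the Manakov case and in the product case. In any dimension, the real integrable Hamiltonians are exactly those obtained by nesting these two cases. The Manakov condition appears as the case of multiple Darboux points, in which a relation between the eigenvalues at Darboux points becomes singular.
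\end{abstract}

\end{frontmatter}

\section{Introduction}

This article is about the Euler equations on $\so(N)$ with a diagonal quadratic Hamiltonian,
\begin{equation}\label{euler}
H=\frac12\sum_{i<j}J_{ij}M_{ij}^2,\qquad \dot M=[M,\Omega],\qquad \Omega_{ij}=J_{ij}M_{ij},
\end{equation}
where the couplings $J_{ij}=J_{ji}$ are constants. They describe the geodesics of diagonal left invariant metrics on $SO(N)$, and in particular the free $N$-dimensional rigid body. Manakov \cite{Man} found a Lax pair when
\begin{equation}\label{manakov}
J_{ij}=\frac{a_i-a_j}{b_i-b_j}.
\end{equation}
His integrals were shown to be complete by Mishchenko and Fomenko \cite{MF}, and the case where some $b_i$ coincide was treated by Bolsinov \cite{Bol}, see also \cite{DGJ}. We are interested in the converse: which other $J$ are integrable?

For a set of four indices, called a \emph{quadruple} and numbered $1,2,3,4$, we put
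$$A=(J_{23},J_{31},J_{12}),\quad B=(J_{14},J_{24},J_{34}),\quad
D=\begin{vmatrix}1&A_1+B_1&A_1B_1\\1&A_2+B_2&A_2B_2\\1&A_3+B_3&A_3B_3\end{vmatrix}.$$
Another numbering changes at most the sign of $D$. For $N=4$ two integrable cases are classical: the \emph{Manakov case} $D=0$, and the \emph{product case} $A=B$, where \eqref{euler} splits into two Euler tops.

Adler and van Moerbeke \cite{AvM} for $N=4$, and Haine \cite{Hai} for all $N$, proved under non-degeneracy assumptions that Manakov's condition is necessary for the flow to linearize on abelian varieties. This property is much stronger than Liouville integrability, since it forbids branching of the solutions. For Liouville integrability on $\so(4)$, Veselov \cite{Ves} obtained necessary conditions. The problem of the fourth integral of \eqref{euler} was then studied in \cite{MPS,PS,PRS,LYZ}; in particular Popov and Strelcyn \cite{PS} showed that a rational fourth integral implies a polynomial one. To our knowledge, it has remained open whether the two classical cases are the only ones, and no classification was known for $N\geq5$.

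\begin{defi}\label{defint}
We say that $J$ is \emph{integrable} if \eqref{euler} has $\frac12(\dim\so(N)+\operatorname{rank}\so(N))$ functionally independent first integrals in involution, meromorphic in a neighbourhood of $0\in\so(N,\C)$.
\end{defi}

Polynomial, rational and real analytic integrals are all covered. When $N=4$ and $H$ is not a Casimir, the definition asks for one integral independent of $H$ and of the two Casimirs.

\begin{defi}\label{defnest}
We say that $J$ is \emph{nested} on a set of indices $Y$ in each of the following situations.
\begin{itemize}
\item $Y$ has one element, or $Y$ is a quadruple with $A=B$.
\item $Y$ is divided into blocks $Y_1,\dots,Y_r$ with $r\geq2$, $J$ is nested on each block, and there are numbers $a_s$ and distinct numbers $b_s$ such that $J_{ij}=(a_s-a_{s'})/(b_s-b_{s'})$ for $i\in Y_s$, $j\in Y_{s'}$, $s\neq s'$.
\end{itemize}
\end{defi}

Our results are the two following theorems.

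\begin{thm}\label{thm1}
Let $N\geq4$ and let $J$ be complex and integrable. Then every quadruple satisfies $D=0$ or $A=B$. In particular, on $\so(4,\C)$ the Manakov case and the product case are the only integrable ones.
\end{thm}

\begin{thm}\label{thm2}
Let $N\geq4$ and let $J$ be real. The following are equivalent.
\begin{enumerate}
\item[(i)] $J$ is integrable.
\item[(ii)] Every quadruple $I$ with $D\neq0$ satisfies $A=B$, and for each $m\notin I$ the coupling $J_{im}$ does not depend on $i\in I$.
\item[(iii)] $J$ is nested on $\{1,\dots,N\}$.
\item[(iv)] $J$ is integrable with polynomial first integrals.
\end{enumerate}
\end{thm}

For instance, if $N\geq5$ and $J_{ij}\neq J_{ik}$ for all distinct $i,j,k$, then the blocks have one element, so $J$ is integrable exactly when it has the form \eqref{manakov} with distinct $b_i$. The implication (iii)$\Rightarrow$(iv) follows from Bolsinov's theorem. What is new is the necessity of these conditions.

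The strategy comes from Combot's work on planar homogeneous potentials \cite{Com}. He selects a Darboux point with a small eigenvalue, and a gap in the list of admissible eigenvalues forces this point to be multiple. This is the singular case of the eigenvalue relation of Maciejewski and Przybylska \cite{MP}. A rigidity argument, based on the monodromy of higher variational equations, then identifies the potential with a known one. We follow the same plan, but the list of eigenvalues, the relation and the rigidity statement have to be found anew for \eqref{euler}.

The article is organized as follows.
\begin{itemize}
\item Section 2 gives the integrability criterion, the Darboux points of \eqref{euler} and the relation between their eigenvalues.
\item Section 3 deduces Theorem \ref{thm2} from Theorem \ref{thm1}.
\item Section 4 proves Theorem \ref{thm1} with variational equations of orders $1$ and $2$.
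\end{itemize}

\section{The integrability criterion and Darboux points}

\subsection{The Morales-Ramis-Sim\'o criterion}

We use the extension of the theorem of Morales, Ramis and Sim\'o \cite{MRS} to general vector fields.

\begin{thm}[Ayoul-Zung \cite{AZ}]\label{thmAZ}
Let $\mathcal X$ be a holomorphic vector field on a complex manifold of dimension $d$. Assume that there are $s$ commuting, generically independent meromorphic vector fields, one of which is $\mathcal X$, and that they have $d-s$ functionally independent common meromorphic first integrals. Then along any non-stationary orbit, the differential Galois group of the variational equation of any order has an Abelian identity component.
\end{thm}

A group is \emph{virtually Abelian} if it has a normal Abelian subgroup of finite index. Any two elements of such a group have positive powers which commute. For a set of indices $I$, the subalgebra $\so(I)$ of matrices supported in $I\times I$ is invariant under \eqref{euler}.

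\begin{lem}\label{lemcrit}
Let $J$ be integrable and let $\Gamma\subset\so(I)$ be a non-stationary complex orbit. Then the variational equations along $\Gamma$ of the system restricted to $\so(I)$ have virtually Abelian monodromy groups, at all orders.
\end{lem}

\begin{proof}
The vector field and the Poisson bracket are homogeneous. So the lowest order homogeneous parts of the integrals are rational integrals in involution. By Ziglin's lemma \cite{Zig}, they are functionally independent once the integrals are replaced by suitable polynomials in them.

Let $d=\dim\so(N)$ and let $\ell$ be the number of integrals. At a generic point their differentials span a maximal isotropic subspace, which therefore contains $dH$. Their Hamiltonian fields span a space of dimension $d-\ell$ containing the field \eqref{euler}. Thus Theorem \ref{thmAZ} applies. The monodromy group is contained in the Galois group, and restriction to $\so(I)$ replaces it by a quotient.
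\end{proof}

\subsection{Multiple Darboux points}

Fix a quadruple. Indices of triples are taken modulo $3$, and a triple is identified with a diagonal matrix. With $x=(M_{32},M_{13},M_{21})$ and $v=(M_{14},M_{24},M_{34})$, the system on $\so(4)$ is
\begin{equation}\label{xv}
\dot x=x\times Ax+v\times Bv,\qquad \dot v=v\times Ax+x\times Bv.
\end{equation}
With $p=x+v$, $q=x-v$, $S=(A+B)/2$ and $C=(A-B)/2$, it is
\begin{equation}\label{pq}
\dot p=p\times(Sp+Cq),\qquad \dot q=q\times(Sq+Cp).
\end{equation}
We put $\alpha_k=A_{k-1}-A_{k+1}$ and
$$\Delta(A)=(A_1-A_2)(A_2-A_3)(A_3-A_1)=\sum_k\alpha_kA_k^2,\qquad \Theta=\sum_k(S_{k-1}-S_{k+1})C_k^2.$$
Expanding the determinant in two ways gives
\begin{equation}\label{D}
D=\sum_k\alpha_k(A_kB_k+B_{k-1}B_{k+1})=2\Delta(S)-2\Theta.
\end{equation}

The subspace $v=0$ is invariant and carries the Euler top $\dot x_k=\alpha_kx_{k-1}x_{k+1}$. Assume $\Delta(A)\neq0$. For any distinct $e_1,e_2,e_3\in\C$, the curve
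\begin{equation}\label{curve}
\Gamma:\quad x_k^2=\alpha_k(z-e_k),\quad k=1,2,3,\qquad \dot z=2x_1x_2x_3,
\end{equation}
is an orbit. It is a compact curve $\overline\Gamma$ of genus one with four points removed, and $dt$ is holomorphic and nowhere zero on $\overline\Gamma$. At each removed point we have $x=c/t+O(1)$, where
\begin{equation}\label{darb}
\alpha_kc_{k-1}c_{k+1}=-c_k,\qquad c_k^2=-\alpha_k/\Delta(A).
\end{equation}
The same description applies to the top $\dot p=p\times Sp$ on the invariant subspace $q=0$, when $\Delta(S)\neq0$.

\begin{defi}
A \emph{Darboux point} of a homogeneous quadratic vector field $\mathcal X$ is a point $c\neq0$ with $\mathcal X(c)=-c$. It is \emph{multiple} if $-1$ is an eigenvalue of the Jacobian matrix $\mathcal X'(c)$, that is, if $c$ is a multiple solution of this equation.
\end{defi}

When $\Delta(A)\neq0$ we put $\beta_k=(B_k-A_{k+1})/\alpha_k$ and
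$$R=\begin{pmatrix}1&-\beta_2&\beta_3-1\\ \beta_1-1&1&-\beta_3\\ -\beta_1&\beta_2-1&1\end{pmatrix}.$$
The columns of $R$ have sum zero. The products $T_k=R_{k-1,k+1}R_{k+1,k-1}$ are
\begin{equation}\label{T}
T_k=\beta_{k-1}(1-\beta_{k+1})=\frac{(A_k-B_{k-1})(A_k-B_{k+1})}{(A_k-A_{k-1})(A_k-A_{k+1})}.
\end{equation}
Using $\sum\alpha_k=\sum\alpha_kA_k=0$ and \eqref{D}, we get
\begin{equation}\label{sumT}
T_1+T_2+T_3=1+\lambda,\qquad\text{where } \lambda=\frac{D}{\Delta(A)}.
\end{equation}
Write $\lambda=n(n+1)$ with $n\in\C$. The matrix $R$ has trace $3$ and determinant $0$, and its principal minors of order two are the $1-T_k$. So its eigenvalues are $0$, $1-n$, $2+n$.

\begin{prop}\label{prop1}
At the Darboux points \eqref{darb} in $v=0$, the eigenvalues normal to this subspace are $1,n,-1-n$. If $\Delta(S)\neq0$, the normal eigenvalues at the corresponding points in $q=0$ are $0,\pm\sqrt\mu$, where
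$$\mu=\frac{\Theta}{\Delta(S)}=1-\frac{D}{2\Delta(S)}.$$
In both cases the Darboux point is multiple if and only if $D=0$.
\end{prop}

\begin{proof}
Conjugation by $\diag(c)$ turns the map $v\mapsto v\times Ac+c\times Bv$ into $\mathrm{Id}-R$. In the second case the normal map is $q\mapsto q\times Cc$. Its eigenvalues are $0$ and the square roots of $-\sum C_k^2c_k^2$, which equals $\mu$ by \eqref{darb} applied to $S$. The tangential eigenvalues are always $-2,1,1$. So the point is multiple exactly when $\lambda=0$, respectively $\mu=1$.
\end{proof}

\subsection{A relation between the eigenvalues}

A quadruple contains four subalgebras $\so(3)$, one for each omitted index. Their couplings are
$$(A_1,A_2,A_3),\quad(A_1,B_2,B_3),\quad(B_1,A_2,B_3),\quad(B_1,B_2,A_3).$$
Let $\Delta_1,\dots,\Delta_4$ be the values of $\Delta$ on these triples. The double transpositions of the indices permute the four triples and preserve $D$. So the $m$-th top has the eigenvalue parameter $\lambda_m=D/\Delta_m$, when $\Delta_m\neq0$.

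\begin{prop}\label{prop2}
We have $\Delta_1+\Delta_2+\Delta_3+\Delta_4=8\Delta(S)-2D$.
\end{prop}

\begin{proof}
The four triples are $(S_k+\varepsilon_kC_k)_k$ with $\varepsilon_k=\pm1$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$. The sums of $\varepsilon_k$ and of $\varepsilon_j\varepsilon_k$ $(j\neq k)$ over these signs vanish. Hence $\sum\Delta_m=4\Delta(S)+4\Theta$, and we conclude by \eqref{D}.
\end{proof}

When all terms are defined, this reads
$$\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}+\frac1{\lambda_4}=\frac4{1-\mu}-2.$$
As for potentials \cite{MP,Com}, the relation is singular precisely when the Darboux points are multiple. Outside this case, a lower bound on the $\lambda_m$ will confine $\mu$ to a short interval.

\section{Theorem \ref{thm1} implies Theorem \ref{thm2}}

We first study how a product quadruple can be coupled to a fifth index.

\begin{lem}\label{lemtwin}
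Assume that the quadruple $\{1,2,3,4\}$ satisfies $A=B$ and $\Delta(A)\neq0$, and that $J_{k5}=J_{k4}$ for $k=1,2,3$. Then $J$ is not integrable.
\end{lem}

\begin{proof}
Take an orbit $\Gamma$ in the subspace $v=x$ of $\so(4)$, on which $\dot x=2x\times Ax$. We choose it of the form \eqref{curve}, for the triple $2A$, with $x\cdot x\neq0$. Let $M',\Omega'$ be the $4\times4$ matrices along $\Gamma$; the matrix $M'$ is invertible. The variation $u=(M_{15},\dots,M_{45})$ satisfies
$$\dot u=(M'\widehat J-\Omega')u,\qquad \widehat J=\diag(J_{15},\dots,J_{45}).$$
Since $\dot M'=[M',\Omega']$, this equation preserves the symplectic form $\omega(u,u')=u^\top M'^{-1}u'$. The fourth column $\kappa=(x,0)$ of $M'$ is a single valued solution, and its symplectic orthogonal is $\kappa^\perp=\{u_4=0\}$. On $\kappa^\perp$ the equation is $\dot u_k=\alpha_k(x_{k-1}u_{k+1}+x_{k+1}u_{k-1})$.

Put $x_k=-c_kX_k$ and $u_k=-c_kU_k$, where $c$ is a Darboux point of this top. We obtain
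$$\dot X_k=X_{k-1}X_{k+1},\qquad \dot U_k=\tfrac12(X_{k-1}U_{k+1}+X_{k+1}U_{k-1}).$$
We solve the adjoint system $\dot V_k=-\frac12(X_{k-1}V_{k+1}+X_{k+1}V_{k-1})$. It has the first integral $\pi_0=X\cdot V$. Let
\begin{align*}
G_0^2&=(X_1+X_2)(X_2+X_3)(X_3+X_1),&\xi_0&=G_0(V_1+V_2+V_3),
\end{align*}
and let $G_1,\xi_1$ be obtained by changing the signs of $X_2,X_3,V_2,V_3$. We have $\dot G_0=\frac12(X_1+X_2+X_3)G_0$, and then
$$\dot\xi_0=\tfrac12G_0\pi_0,\qquad\dot\xi_1=\tfrac12G_1\pi_0.$$
The differences $X_j^2-X_k^2$ are non-zero constants on $\Gamma$. So $G_0,G_1$ do not vanish on $\Gamma$, the forms $\xi_0,\xi_1,\pi_0$ are independent, and $G_0G_1$ is a constant multiple of $X_2+X_3$. Hence $G_0$ and $G_1$ are single valued on the same double cover $\Gamma'$ of $\Gamma$, and odd under its involution. At the four points at infinity, $X=-\varepsilon/t+O(1)$ with $\varepsilon_k=\pm1$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Therefore $G_0$ has order $-3/2$ in $t$ at one of them and order $1/2$ at the three others. The same holds for $G_1$, with another point.

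We claim that the period vectors of $(G_0\,dt,G_1\,dt)$ on $\Gamma'$ span $\C^2$. Otherwise a non-trivial combination of these two forms has an odd single valued primitive $\Phi$. It has order at least $-1/2$ at two points at infinity, and at least $3/2$ at the two others. So $\Phi^2$ is meromorphic on $\overline\Gamma$ with at most $2$ poles and at least $6$ zeros, and $\Phi=0$. This is impossible, as $G_0$ and $G_1$ are not proportional.

We now return to $u$. By duality, the monodromy $g$ of a loop of $\Gamma'$ acts on $\kappa^\perp$ by $gu=u+\omega(w_g,u)\kappa$, and the vectors $w_g$ span the symplectic plane $\kappa^\perp/\C\kappa$. Choose $g,g'$ with $\omega(w_g,w_{g'})\neq0$, and a solution $f$ with $\omega(\kappa,f)=1$. Since $g$ is symplectic, $gf=f+w_g$ modulo $\kappa$, and likewise for $g'$. It follows that
$$(g^lg'^{\,l'}-g'^{\,l'}g^l)f=2\,l\,l'\,\omega(w_g,w_{g'})\,\kappa\neq0\qquad(l,l'\geq1).$$
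This contradicts Lemma \ref{lemcrit} if $J$ is integrable.
\end{proof}

\begin{lem}\label{lemmodule}
If $J$ is integrable, then condition (ii) of Theorem \ref{thm2} holds.
\end{lem}

\begin{proof}
Let $I=\{1,2,3,4\}$ have $D\neq0$. By Theorem \ref{thm1}, $A=B$, and then $D=2\Delta(A)$. Take a fifth index and write
$$J_{45}=h+\delta_1+\delta_2+\delta_3,\qquad J_{k5}=h+\delta_k-\delta_{k-1}-\delta_{k+1}\quad(k=1,2,3).$$
The double transpositions of $I$ preserve the couplings inside $I$, and act by changing the signs of two of the $\delta_k$. If the quadruple $\{1,2,3,5\}$ had a non-zero determinant, Theorem \ref{thm1} would give $J_{k5}=A_k$, against Lemma \ref{lemtwin}. So by \eqref{D},
$$\sum_k\alpha_k\delta_k^2+\sum_k\alpha_k\big((A_k-h)\delta_k+\delta_{k-1}\delta_{k+1}\big)=0.$$
By symmetry this equation also holds after the three sign changes. Therefore
$$\sum_k\alpha_k\delta_k^2=0,\qquad(A_k-h)\delta_k+\delta_{k-1}\delta_{k+1}=0\quad(k=1,2,3).$$
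If no $\delta_k$ vanishes, the last three equations give $\delta_k^2=(A_{k-1}-h)(A_{k+1}-h)$. Then $\sum\alpha_k\delta_k^2=\Delta(A)\neq0$, a contradiction. If one $\delta_k$ vanishes, then a second one does, and the first equation kills the third. Thus $J_{i5}=h$ for all $i\in I$.
\end{proof}

Call \emph{drawing} of a set of indices a family of points $P_i=(b_i,a_i)$ in the plane such that $a_i-a_j=J_{ij}(b_i-b_j)$ for all $i,j$. The equation $D=0$ is the relation between the six slopes of a quadrangle given by the involution theorem of Desargues. The relations between the slopes of $N$ points were studied by Martin \cite{Mar}. We only need the following fact.

\begin{lem}\label{lemdraw}
Let $J$ be real and let $Y$ have at least two elements. If $D=0$ for all quadruples in $Y$, then $Y$ has a real non-constant drawing.
\end{lem}

\begin{proof}
We use induction, the case of two elements being clear. Let $m\in Y$, let $P$ be a non-constant drawing of $Y\setminus\{m\}$, and let $L_i$ be the line through $P_i$ with slope $J_{im}$.

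If the couplings between three indices, say $1,2,3$, are not all equal, then $L_1,L_2,L_3$ meet in the projective plane. Indeed, a drawing of $\{1,2,3\}$ satisfies $\sum\alpha_kb_k=0$. So up to a translation it is a multiple of $P_k=(A_k,-A_{k-1}A_{k+1})$. With $B_k=J_{km}$, the determinant of the three lines is then a multiple of $\sum_k(B_{k-1}-B_{k+1})(A_kB_k+A_{k-1}A_{k+1})$. This sum is $D=0$, by \eqref{D} and the symmetry of $D$ in $A,B$.

Suppose first that three points, say $P_1,P_2,P_3$, are not collinear. Their three couplings are distinct, and $L_1,L_2,L_3$ have a unique common point $O$. Let $l$ be another index of $Y\setminus\{m\}$. Among the three pairs $\{i,j\}\subset\{1,2,3\}$, at most one has $L_i=L_j$, and at most one has $J_{ij}=J_{il}=J_{jl}$. A remaining pair shows that $O\in L_l$. If $O$ is finite, we put $P_m=O$. Otherwise all $J_{im}$ have the same value $\gamma$; we then put $m$ at $(1,\gamma)$ and the other indices at the origin.

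Suppose now that all $P_i$ lie on a line. It has a finite slope $\gamma$. Join $i,j\in Y$ by an edge when $J_{ij}\neq\gamma$. If this graph is disconnected, we put one component at $(1,\gamma)$ and the others at the origin. If it is connected, removing $m$ leaves components $Y_1,\dots,Y_r$, each containing a neighbour of $m$, and $r\geq2$ because $P$ is not constant. Let $i,j$ be adjacent in $Y_s$, and let $k$ be a neighbour of $m$ in another component. The quadruple $\{i,j,k,m\}$ gives
$$(J_{ij}-\gamma)(J_{km}-\gamma)(J_{im}-J_{jm})=0.$$
So $J_{im}$ has a constant value $\gamma_s\neq\gamma$ on $Y_s$. We put $m$ at the origin and $Y_s$ at $(1,\gamma_s)/(\gamma_s-\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The implication (iv)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) is Lemma \ref{lemmodule}.

(ii)$\Rightarrow$(iii). Condition (ii) passes to subsets, so we argue by induction on the set $Y$ of indices. We may assume that $Y$ has at least two elements and is not a quadruple with $D\neq0$. In a quadruple with $D\neq0$, the three couplings at each index are distinct, because $A=B$ and $\Delta(A)\neq0$.

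Two different quadruples $I,I'$ with $D\neq0$ are disjoint. If they shared two indices, an index of $I'\setminus I$ would have equal couplings with both. If they shared only $i$, then for $m\in I\setminus I'$ we would have $J_{ij}=J_{mj}=J_{mi}$ for the three $j\in I'\setminus I$. Both conclusions are impossible.

Delete three indices from each quadruple with $D\neq0$. Lemma \ref{lemdraw} applies to the remaining set. By (ii), the drawing extends to $Y$ by placing each of these quadruples at a single point. Take as blocks the sets of indices placed at the same point. Distinct points have distinct abscissas, and $J$ is nested on each block by induction.

(iii)$\Rightarrow$(iv). We again use induction. A product quadruple consists of two independent tops, by \eqref{pq}. Otherwise, let $a,b$ be the diagonal matrices equal to $a_s,b_s$ on $Y_s$, and let $\mathfrak k=\bigoplus\so(Y_s)$. The system has Manakov's Lax form
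$$\frac{d}{dt}(M+\zeta b)=[M+\zeta b,\Omega+\zeta a].$$
The component of $M$ in $\so(Y_s)$ follows the Euler equations of that block. Bolsinov's theorem \cite{Bol,DGJ} states the following for any real diagonal $b$ with centralizer $\mathfrak k$. The coefficients in $\zeta$ of the polynomials $\tr(M+\zeta b)^l$ commute with each other and with the linear functions on $\mathfrak k$, and the differentials of all these functions span a coisotropic subspace at a generic point. Consequently these coefficients, together with a complete commuting family on $\mathfrak k$, form a complete commuting family on $\so(N)$. By induction, the blocks provide such a family on $\mathfrak k$, made of polynomial first integrals.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Throughout this section $J$ is complex and integrable, and a quadruple is fixed.

\subsection{Variational equations}

Assume $\Delta(A)\neq0$. Along the curve \eqref{curve}, the normal variational equation is $\dot v=v\times Ax+x\times Bv$. In the unknowns $y_k=x_kv_k$ it becomes
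\begin{equation}\label{fuchs}
\frac{dy}{dz}=\frac12\sum_{k=1}^3\frac{R_k}{z-e_k}\,y,
\end{equation}
where $R_k$ is obtained from $R$ by keeping only its $k$-th column. The important point is that the residues do not depend on the poles $e_k$, which are arbitrary. The map $z:\Gamma\to\C$ is finite. So by Lemma \ref{lemcrit}, the monodromy group of \eqref{fuchs} is virtually Abelian for all distinct $e_1,e_2,e_3$.

Choose $\nu_k$ with $\nu_k^2=T_k$. The matrix $R_{k-1}+R_{k+1}$ has eigenvalues $0$ and $1\pm\nu_k$. Let $e_{k-1}$ tend to $e_{k+1}$, and consider a fixed circle around these two poles only. By continuity, the eigenvalues of its monodromy tend to
\begin{equation}\label{cusp}
1,\qquad -e^{\pi i\nu_k},\qquad -e^{-\pi i\nu_k}.
\end{equation}

The plane $\Pi=\{y_1+y_2+y_3=0\}$ contains the images of the $R_k$, so it is invariant. On $\Pi$, the eigenvalues of $R_k$ are $0,1$, those of $R$ are $1-n,2+n$, and the first number in \eqref{cusp} is absent.

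\subsection{Lemmas about monodromy}

The next lemma uses the action of the braid group on triples of reflections, familiar from the work of Dubrovin and Mazzocco \cite{DM}.

\begin{lem}\label{lembraid}
If $\Delta(A)\neq0$ and $n\notin\Z$, then $n,\nu_1,\nu_2,\nu_3\in\frac12+\Z$.
\end{lem}

\begin{proof}
Take any standard system of three loops around the poles, and let $g_1,g_2,g_3$ be their monodromies on $\Pi$. Each $g_k$ is an involution of trace $0$. Put $\tau_k=\tr(g_{k-1}g_{k+1})$. Such involutions satisfy
$$g_1g_2+g_2g_1=\tau_3\,\mathrm{Id},\qquad (\tr g_1g_2g_3)^2=\tau_1^2+\tau_2^2+\tau_3^2-\tau_1\tau_2\tau_3-4.$$
The loop around all three poles has trace $e^{\pi i(1-n)}+e^{\pi i(2+n)}=2i\sin\pi n$. Therefore
\begin{equation}\label{fricke}
\tau_1^2+\tau_2^2+\tau_3^2-\tau_1\tau_2\tau_3-4=-4\sin^2\pi n\neq0.
\end{equation}

A virtually Abelian subgroup of $GL_2(\C)$ is reducible, or imprimitive, or has projective image $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. In the reducible case $\tr g_1g_2g_3=0$, which is excluded. In the imprimitive case, each $g_k$ is diagonal or antidiagonal in some basis. As $\tr g_1g_2g_3\neq0$, exactly two are antidiagonal. Then two of the $\tau_k$ vanish, and \eqref{fricke} determines the third up to sign. In the last case the $\tau_k$ take finitely many values.

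So $\tau=(\tau_1,\tau_2,\tau_3)$ lies in a finite set which does not depend on the poles. It is therefore constant when the poles and the loops move continuously. If the poles return to their initial positions, equation \eqref{fuchs} is unchanged, while the loops are transformed by a pure braid, which may be any one. Hence $\tau$ is fixed by the pure braid group.

The first elementary braid and its inverse send $(g_1,g_2,g_3)$ to $(g_2,g_2g_1g_2,g_3)$ and $(g_1g_2g_1,g_1,g_3)$. They send $\tau$ to
$$(\tau_1\tau_3-\tau_2,\ \tau_1,\ \tau_3)\qquad\text{and}\qquad(\tau_2,\ \tau_2\tau_3-\tau_1,\ \tau_3).$$
The square of this braid is pure, so these two triples are equal. The same argument for the second elementary braid gives, altogether, $2\tau_k=\tau_{k-1}\tau_{k+1}$ for all $k$. Thus either $\tau=0$, or $\tau_k^2=4$ and $\tau_1\tau_2\tau_3=8$. The second possibility contradicts \eqref{fricke}. So $\tau=0$ for every standard system of loops. Then \eqref{fricke} gives $\sin^2\pi n=1$, and \eqref{cusp} gives $\cos\pi\nu_k=0$.
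\end{proof}

\begin{lem}\label{lemjordan}
If $\Delta(A)\neq0$, $\lambda=2$ and $T_1\neq1$, then $\nu_1,\nu_2,\nu_3$ are real.
\end{lem}

\begin{proof}
The eigenvalues of $R$ are $0,0,3$, and $R$ has rank $2$ since its minor $1-T_1$ is non-zero. So $R$ is not diagonalizable. No two eigenvalues of $R/2$ differ by a non-zero integer. Hence the monodromy of \eqref{fuchs} along a large circle is conjugate to $e^{\pi iR}$, and its square is a unipotent matrix $g\neq\mathrm{Id}$.

Suppose that some $\nu_k$ is not real. By \eqref{cusp}, for suitable poles there is a monodromy matrix $g'$ whose three eigenvalues have distinct moduli. A matrix commuting with a positive power of $g'$ is diagonalizable, so it is not a positive power of $g$. The group is then not virtually Abelian, a contradiction.
\end{proof}

We can now state the gap in the admissible eigenvalues.

\begin{prop}\label{propgap}
If $\Delta(A)\neq0$, then $\lambda=0$, or $\lambda$ is real and $\lambda\geq2$.
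\end{prop}

\begin{proof}
This is clear if $n\in\Z$. Otherwise Lemma \ref{lembraid} shows that $\lambda$ belongs to $\{-\frac14,\frac34,\frac{15}4,\dots\}$, and that $1+\lambda=\sum\nu_k^2$ is $\frac34$ or at least $\frac{11}4$. So $\lambda\geq\frac{15}4$, unless $\lambda=-\frac14$ and $T_1=T_2=T_3=\frac14$.

In this last case \eqref{T} gives $\beta_{k-1}=f(\beta_{k+1})$, where $f(\beta)=1/(4-4\beta)$. The map $f$ is a parabolic homography, so its only periodic point is its fixed point $\frac12$. Thus all $\beta_k$ equal $\frac12$, that is
\begin{equation}\label{mid}
B_k=\tfrac12(A_{k-1}+A_{k+1}),\qquad k=1,2,3.
\end{equation}
We exclude this case with another top of the same quadruple, the one with couplings $(A_1,B_2,B_3)$. We have $D=-\Delta(A)/4$ and $\Delta(A_1,B_2,B_3)=-\Delta(A)/8$, so this top has $\lambda=2$. By \eqref{T}, its number $T_1$ is the inverse of the previous one, namely $4$. Then \eqref{sumT} gives $\nu_2^2+\nu_3^2=-1$ for this top, which contradicts Lemma \ref{lemjordan}.
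\end{proof}

\subsection{The rigidity result}

We turn to the top in $q=0$. When its eigenvalue $\mu$ is small, it determines the coupling between $p$ and $q$ completely.

\begin{lem}\label{lemrigid}
If $\Delta(S)\neq0$, and if $\mu$ is real with $\mu\leq0$, then $C=0$.
\end{lem}

\begin{proof}
Suppose that $C\neq0$, and let $\Gamma$ be an orbit of the form \eqref{curve} for the top $\dot p=p\times Sp$.

\emph{First order.} The normal variational equation is $\dot q=q\times Cp$, and its monodromy group $G$ lies in $SO(3,\C)$. At a point at infinity its residue is $K:q\mapsto q\times Cc$. This map is non-zero, since no $c_k$ vanishes, and its eigenvalues $0,\pm\sqrt\mu$ have zero real part. So there is a local fundamental matrix $(\mathrm{Id}+O(t))\,t^K$. Every positive power of the local monodromy $e^{2\pi iK}$ fixes exactly the line $\ker K$, and the corresponding solutions are holomorphic at $t=0$. Such a power is either regular unipotent, or has eigenvalues $1,\rho,\rho^{-1}$ with $\rho>1$. In both cases its centralizer in $SO(3,\C)$ fixes this line pointwise.

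Let $G_0$ be a normal Abelian subgroup of finite index in $G$. It contains a positive power of each local monodromy. By the above, $G_0$ fixes a non-zero solution $q^0$. This solution has finitely many branches, all fixed by $G_0$, so all of them are holomorphic at the points at infinity. As $\overline\Gamma$ is compact, $q^0$ is constant. Hence $q^0\times Cp=0$ on $\Gamma$. The curve $\Gamma$ spans $\C^3$, so $C$ has rank one. After a cyclic renumbering, $C=(0,0,C_3)$. Then $\mu=C_3^2(S_2-S_1)/\Delta(S)\neq0$, and so $\mu<0$.

\emph{Second order.} The first variational equation now has the solution
$$q^{(1)}=(E,iE,0),\qquad E=\exp\Big(iC_3\int p_3\,dt\Big).$$
Near each point at infinity, $E$ is $t^{\pm\sqrt\mu}$ times a holomorphic unit. The third component of the equation for $q$ in \eqref{pq} is exactly $\dot q_3=(S_2-S_1)q_1q_2$. So the second variation satisfies $\dot q_3^{(2)}=i(S_2-S_1)E^2$, with $S_2\neq S_1$. By Lemma \ref{lemcrit}, the monodromy group of a primitive of $E^2$ is virtually Abelian.

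A loop $\gamma$ multiplies $E^2$ by a constant $\chi(\gamma)$. It acts on the affine line of primitives of $E^2$ by $\Phi\mapsto\Phi^\gamma/\chi(\gamma)$, where $\Phi^\gamma$ denotes the continuation along $\gamma$. For a loop around a point at infinity, $\chi(\gamma)=e^{\pm4\pi i\sqrt\mu}$ has modulus different from $1$. Thus a normal Abelian subgroup of finite index contains an affine map with a unique fixed point. That point is the unique fixed point of the subgroup, and so the whole group fixes it.

We have found a primitive $\Phi$ such that $\Phi/E^2$ is single valued and holomorphic on $\Gamma$. Near a point at infinity, termwise integration gives $\Phi=E^2\,O(t)+\mathrm{const}$, and the constant is zero because $\chi(\gamma)\neq1$. So $\Phi/E^2$ is holomorphic on $\overline\Gamma$ and vanishes at infinity. Hence $\Phi=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
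Consider a quadruple with $D\neq0$. For each of its four tops, either $\Delta_m=0$, or $D/\Delta_m\geq2$ by Proposition \ref{propgap}. In both cases $\Delta_m/D$ is a real number in $[0,\frac12]$. Proposition \ref{prop2} then gives
$$2\leq\frac{8\Delta(S)}{D}\leq4.$$
Therefore $\Delta(S)\neq0$, and $\mu=1-D/(2\Delta(S))$ lies in $[-1,0]$. By Lemma \ref{lemrigid} we have $C=0$, that is $A=B$.
\end{proof}

\section{Conclusion}

Among the systems \eqref{euler}, integrability always comes from Manakov's Lax pair and from the splitting of $\so(4)$. The necessary conditions of Theorem \ref{thm1} and Lemma \ref{lemmodule} hold for complex couplings, and involve at most five indices at a time.

Our definition of integrability concerns generic coadjoint orbits, and the answer is different on special ones. The family \eqref{mid}, which needed a separate argument, is an example. After a diagonal rescaling, its equation for $v$ is the adjoint system in the proof of Lemma \ref{lemtwin}, and the product of the four forms $V_1\pm V_2\pm V_3$ is conserved on the level $x\cdot v=0$. Cases integrable on a single level were studied by Bogoyavlensky \cite{Bog}, and we do not classify them here. Nor do we treat the larger class of Hamiltonians on $\so(4)$ in which $p$ and $q$ have different inertia tensors. Lemma \ref{lemrigid} is still available there, but the four tops used in Proposition \ref{propgap} no longer exist, so another source for the eigenvalue bound is needed.

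\end{document}
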